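# No contact between an elastic plate and a rigid wall: a short proof by counting halvings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukal, Kukavica, Li and Muha proved that a sufficiently regular elastic plate above a three-dimensional viscous fluid stays uniformly away from the rigid bottom. We give a short, elementary proof. Testing the equations once, with a field built from a bump function, shows that each halving of the gap above a point uses up a fixed part of a finite budget. The proof needs fewer hypotheses and gives more: above every point, the gap stays comparable to its initial value.

## 1. Setting and result

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $0<T<\infty$ and $\nu\ge 0$. The fluid occupies
$$\Omega(t)=\{(x,z):x\in\mathbb T^2,\ 0<z<\eta(x,t)\}.$$
Its velocity $u$ solves the incompressible Navier–Stokes equations with force $f\in L^2_tL^2$. For the plate, $\eta_{tt}-\nu\Delta\eta_t+\Delta^2\eta$ equals the vertical fluid force plus an external force $g\in L^2_tL^2$. Time norms are taken over $(0,T)$, and space norms over $\Omega(t)$ or $\mathbb T^2$.

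Following [1, Definition 1.1], a *weak solution* is a pair
$$\eta\in W^{1,\infty}_tL^2\cap L^\infty_tH^2,\qquad u\in L^\infty_tL^2\cap L^2_tH^1$$
with the following properties.

- $\eta>0$ almost everywhere, and $\eta(\cdot,0)=\eta_0$ with $\min\eta_0>0$.
- $\operatorname{div}u=0$, $u|_{z=0}=0$ and $u|_{z=\eta}=\eta_te_3$.
- For every test pair $(\phi,\Phi)$, the following identity holds in $\mathcal D'(0,T)$:

$$
\begin{aligned}
\frac{d}{dt}\Big(\int_{\mathbb T^2}\eta_t\phi+\int_{\Omega}u\cdot\Phi\Big)
={}&\int_{\Omega}\big(u\cdot\Phi_t+u\otimes u:\nabla\Phi-\nabla u:\nabla\Phi+f\cdot\Phi\big)\\
&+\int_{\mathbb T^2}\big(\eta_t\phi_t+g\phi-(\Delta\eta-\nu\eta_t)\Delta\phi\big).
\end{aligned}\tag{1}
$$

A *test pair* consists of $\phi\in W^{1,\infty}_tL^2\cap L^\infty_tH^2$ and $\Phi\in H^1_tL^2\cap L^\infty_tL^2\cap L^2_tH^1$ such that
$$\operatorname{div}\Phi=0,\qquad \Phi|_{z=0}=0,\qquad \Phi|_{z=\eta}=\phi e_3.\tag{2}$$
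We have made the condition $\Phi|_{z=0}=0$ explicit and omitted the initial conditions for $u$ and $\eta_t$. Both changes can only enlarge the class of solutions.

**Theorem A** ([1, Theorem 1.1]). *Suppose that a weak solution satisfies $u\in H^1_tL^2$ and $\eta\in L^\infty_tH^{10/3}\cap H^1_tH^1$. Then $\sup_t\|\eta^{-1}(t)\|_{L^\infty}$ is bounded in terms of the data and the norms of the solution. In particular, there is no contact on $[0,T]$.*

We prove the following stronger statement.

**Theorem 1.** *Suppose that a weak solution satisfies*
$$\eta\in L^\infty_tW^{2,\infty}\cap L^2_tH^3\cap H^1_tH^1.$$
*Let $M\ge1$ be an upper bound for $\eta$, $|\nabla^2\eta|$, $\|u\|_{L^\infty_tL^2}$ and $\|\eta_t\|_{L^\infty_tL^2}$. Define $K\in L^2(0,T)$ by*
$$K(t)=1+\|\nabla u\|_{L^2}+\|\nabla\eta_t\|_{L^2}+\|\nabla\Delta\eta\|_{L^2}+\|f\|_{L^2}+\|g\|_{L^2}.$$
*Then, for all $x\in\mathbb T^2$ and all $s,t\in[0,T]$,*
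$$\eta(x,t)\le\Lambda\,\eta(x,s),\qquad \Lambda=\exp\Big(C+C\int_0^TK^2\Big),\tag{3}$$
*where $C$ depends only on $M$ and $\nu$. In particular,*
$$\sup_{t\in[0,T]}\|\eta^{-1}(t)\|_{L^\infty}\le\Lambda/\min\eta_0 .$$

Since $H^{10/3}(\mathbb T^2)\hookrightarrow W^{2,\infty}\cap H^3$, Theorem 1 contains Theorem A, including the forces and the undamped case $\nu=0$.

## 2. Earlier work and what is new

Grandmont and Hillairet [5] excluded contact for a damped beam over a two-dimensional fluid by estimating $\int\eta^{-1}$. Breit and Roy [3] gave a conditional result for two-dimensional compressible fluids. Liu [7] recently removed the damping in the two-dimensional incompressible problem, again by estimating $\int\eta^{-1}$. In three dimensions, contact is excluded in [2] when the initial energy is small relative to the square of the mean height. Without a size restriction, the best result I know is Theorem A, and the only proof I know is the one in [1].

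That proof tests (1) with the Poiseuille field generated by the singular pressure $-6/\eta^2$. It has three parts.

1. The test is justified using the fluid pressure, normal traces of the stress in $W^{-2/3,3/2}$, solvability of the divergence equation, and mollification in space and time.
2. An identity for $\int\eta^{-1}$ is derived from an auxiliary pressure and a cancellation of boundary terms. It is closed by estimates with singular weights and Gronwall's inequality.
3. A separate lemma converts the $L^1$ bound on $\eta^{-1}$ into an $L^\infty$ bound.

We keep the classical Poiseuille profile, as written in [1]. The new idea is to generate it by a **time-independent bump function** of width comparable to the square root of the gap. The test field is then a polynomial in $z$, $\eta$ and $\nabla\eta$, and it measures the gap at a point directly. Every error term is bounded by counting powers of one number.

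As a result, the proof uses no fluid pressure, stress traces, singular weights, Gronwall inequality or $L^1$-to-$L^\infty$ step. Its tools are Taylor's formula, integration by parts, Cauchy–Schwarz and one spatial mollification. The statement also improves on Theorem A: there is no hypothesis on $u_t$, the hypothesis on $\eta$ is weaker, and the pointwise comparison (3) holds with a constant independent of $\min\eta_0$.

The remaining ingredients are standard, and we prove what we use. The square-root scale is familiar from rigid-body collision problems [6]. The slope bound in Step 1 is the usual argument for Glaeser's inequality. Estimates along vertical segments such as (10) appear in [1, 5, 7]. The cutoff extension in Step 2 is in the spirit of [4].

## 3. Proof of Theorem 1

We write $a\lesssim b$ if $a\le Cb$ with $C=C(M,\nu)$. A bar denotes the horizontal part of a vector, so that $u=(\bar u,u_3)$. By interpolation between $W^{1,\infty}_tL^2$ and $L^\infty_tH^2$, the function $\eta$ is continuous on $\mathbb T^2\times[0,T]$. Hence $0\le\eta\le M$ and $\|\nabla^2\eta(t)\|_{L^\infty}\le M$ hold at every time.

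**Lemma 2** (the cost of one halving). *Let $I\subset[0,T]$ be a compact interval such that $\eta>0$ on $\mathbb T^2\times I$. Let $x_0\in\mathbb T^2$ and $h=\max_I\eta(x_0,\cdot)$. If $\min_I\eta(x_0,\cdot)\le h/2$, then*
$$1\lesssim\sqrt h+\int_IK^2 .$$

**Proof.**

*Step 1: replace the point value by an average.* Define $r\in(0,\tfrac12]$ by $h=4Mr^2$, and let $B$ be the disc of radius $r$ about $x_0$. For $t\in I$ and $|y|\le r$, Taylor's formula gives
$$|\eta(x_0+y,t)-\eta(x_0,t)-y\cdot\nabla\eta(x_0,t)|\le Mr^2/2=h/8.\tag{4}$$
Take $y$ of length $r$ opposite to the gradient. Since $\eta\ge0$, we get $r|\nabla\eta(x_0,t)|\le 9h/8$. Therefore
$$\eta\lesssim r^2,\qquad|\nabla\eta|\lesssim r,\qquad|\nabla^2\eta|\lesssim1\qquad\text{on }B\times I.\tag{5}$$

Fix a smooth even function $\rho\ge0$ of integral one, compactly supported in the unit disc, and write $\rho_r=r^{-2}\rho(\cdot/r)$. Set
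$$q(x)=\rho_r(x-x_0),\qquad m(t)=\int_Bq\,\eta(\cdot,t).$$
Averaging (4) against $\rho_r$ removes the linear term, so $|m(t)-\eta(x_0,t)|\le h/8$. By hypothesis, $\eta(x_0,\cdot)$ oscillates by at least $h/2$ on $I$. Hence
$$\max_Im-\min_Im\ge h/4\ge r^2.\tag{6}$$

*Step 2: the test pair.* Let
$$
\phi=\operatorname{div}(\eta^3\nabla q),\qquad
\bar\Phi=6z(z-\eta)\nabla q,\qquad
\Phi_3=3z^2\,\nabla\eta\cdot\nabla q+(3\eta z^2-2z^3)\Delta q .
$$
This pair satisfies (2). The boundary values are immediate, and
$$\partial_z\Phi_3=6z\,\nabla\eta\cdot\nabla q+6z(\eta-z)\Delta q=-\operatorname{div}_x\bar\Phi .$$
We claim that (1) holds for this pair in the interior of $I$, with its last term written as
$$\int_{\mathbb T^2}(\nabla\Delta\eta-\nu\nabla\eta_t)\cdot\nabla\phi.\tag{7}$$

The field $\Phi$ has the regularity required of a test field, so we only need to smooth $\phi$. Put $V=\eta^3\nabla q$ and $W^\varepsilon=\rho_\varepsilon*V-V$, with convolution in $x$. Choose a smooth $\theta(z)$ that vanishes near $0$ and equals $1$ for $z\ge\frac12\min_{\mathbb T^2\times I}\eta$. Then
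$$\phi^\varepsilon=\operatorname{div}(\rho_\varepsilon*V),\qquad
\Phi^\varepsilon=\Phi+\big(-\theta'W^\varepsilon,\ \theta\operatorname{div}W^\varepsilon\big)$$
satisfy (2). Because
$$V\in L^\infty_tW^{2,\infty}\cap H^1_tH^1\cap W^{1,\infty}_tL^2,$$
they form a test pair after multiplication by any smooth time cutoff supported in the interior of $I$. Insert them in (1) and integrate the last term by parts to put it in the form (7). As $\varepsilon\to0$, the pair and its first spatial derivatives converge boundedly almost everywhere, and its time derivative converges in $L^2_tL^2$. Every term therefore passes to the limit, which proves the claim.

*Step 3: the main term.* We have $\partial_z^2\bar\Phi=12\nabla q$, and $\bar u$ vanishes at $z=0$ and at $z=\eta$. Integration by parts in $z$ and the divergence theorem give
$$
-\int_\Omega\partial_z\bar u\cdot\partial_z\bar\Phi
=12\int_\Omega\bar u\cdot\nabla q
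=12\int_\Omega\operatorname{div}(qu)
=12\int_Bq\,\eta_t=12\,m'.
$$
Let $A$ be the matrix $\nabla\Phi$ with the two entries $\partial_z\bar\Phi$ replaced by zero. Let $\omega(t)$ be the part of $\Omega(t)$ above $B$. Then (1) becomes
$$(P-12m)'=R,\tag{8}$$
where
$$
\begin{aligned}
P={}&\int_B\eta_t\phi+\int_\omega u\cdot\Phi,\\
R={}&\int_\omega\big(u\cdot\Phi_t+u\otimes u:\nabla\Phi-\nabla u:A+f\cdot\Phi\big)\\
&+\int_B\big(\eta_t\phi_t+g\phi+(\nabla\Delta\eta-\nu\nabla\eta_t)\cdot\nabla\phi\big).
\end{aligned}
$$

*Step 4: count powers of $r$.* In this step, $\|\cdot\|$ is the $L^2$ norm over $\omega$ for fluid quantities and over $B$ for plate quantities. By (5), $|B|\lesssim r^2$ and $|\omega|\lesssim r^4$.

On $\omega$ we have $z\le\eta\lesssim r^2$ and $|\nabla^kq|\lesssim r^{-2-k}$ for $k\le3$. By (5), each $x$-derivative in the formulas of Step 2 costs a factor $r^{-1}$, and each $z$-derivative costs $r^{-2}$. At most two derivatives fall on $\eta$. Thus
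$$
\begin{aligned}
|\bar\Phi|&\lesssim r, & |\nabla_x\bar\Phi|&\lesssim1, & |\partial_z\bar\Phi|&\lesssim r^{-1},\\
|\Phi_3|+|\phi|&\lesssim r^2,\quad & |\nabla_x\Phi_3|+|\nabla\phi|&\lesssim r,\quad & |\partial_z\Phi_3|&\lesssim1 .
\end{aligned}
$$
In particular $|A|\lesssim1$, and
$$\|\Phi\|+\|\phi\|\lesssim r^3,\qquad\|A\|+\|\nabla\phi\|\lesssim r^2,\qquad|\nabla\Phi|\lesssim r^{-1}.\tag{9}$$

Since $u$ vanishes at the bottom, $|u(x,z)|^2\le\eta\int_0^\eta|\partial_zu|^2$ for almost every $x$ and all $z\in[0,\eta]$. Integrating this over $\omega$, and also over $B$ at $z=\eta$, gives
$$\|u\|\lesssim r^2K,\qquad\|\eta_t\|\lesssim rK.\tag{10}$$

Since $q$ does not depend on time,
$$\Phi_t=\big(-6z\eta_t\nabla q,\ 3z^2\operatorname{div}(\eta_t\nabla q)\big),\qquad
\phi_t=\operatorname{div}(3\eta^2\eta_t\nabla q).$$
Hence $|\Phi_t|\lesssim r^{-1}|\eta_t|+r|\nabla\eta_t|$ and $|\phi_t|\lesssim|\eta_t|+r|\nabla\eta_t|$. As $\omega$ has height $\lesssim r^2$, (10) yields
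$$\|\Phi_t\|+\|\phi_t\|\lesssim rK.\tag{11}$$

By Cauchy–Schwarz, (9) and the choice of $M$, we have $|P|\lesssim r^3$. Applying (9)–(11) to the seven terms of $R$, in order, gives
$$|R|\lesssim r^3K^2+r^3K^2+r^2K+r^3K+r^2K^2+r^3K+r^2K\lesssim r^2K^2 .$$
Now integrate (8) between almost any two times in $I$. Since $m$ is continuous, (6) gives
$$12r^2\le12\big(\max_Im-\min_Im\big)\le2\|P\|_{L^\infty(I)}+\int_I|R|\lesssim r^3+r^2\int_IK^2 .$$
Divide by $r^2$ and use $r\le\sqrt h$. ∎

**Proof of Theorem 1.** First let $T'\le T$ be such that $\eta>0$ on $\mathbb T^2\times[0,T']$. Fix $x\in\mathbb T^2$ and $s,t\in[0,T']$, and put $h_j=2^j\eta(x,s)$. Suppose that $\eta(x,t)\ge h_N$ for some integer $N\ge1$.

Moving from $s$ towards $t$, forwards or backwards in time, let $t_j$ be the first time at which $\eta(x,\cdot)=h_j$, for $0\le j\le N$. The closed intervals $I_j$ between $t_{j-1}$ and $t_j$ have disjoint interiors. On $I_j$, the function $\eta(x,\cdot)$ has maximum $h_j$ and takes the value $h_j/2$. Moreover, $h_j\le2^{j-N}M$. Summing Lemma 2 over these intervals gives
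$$N\lesssim\sum_{j=1}^N\Big(\sqrt{h_j}+\int_{I_j}K^2\Big)\le4\sqrt M+\int_0^TK^2 .$$
Thus $\log_2\big(\eta(x,t)/\eta(x,s)\big)\lesssim1+\int_0^TK^2$. This is (3) on $[0,T']$, with $\Lambda$ independent of $T'$.

Finally, suppose that $\eta$ has a zero, and let $T_*\in(0,T]$ be the first time at which it does. We have shown that $\eta(x,s)\ge\Lambda^{-1}\min\eta_0>0$ for all $x$ and all $s<T_*$. By continuity this also holds at $s=T_*$, a contradiction. So we may take $T'=T$. ∎
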